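\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\bl}{Bl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\newcommand{\NEb}{\overline{\mathrm{NE}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Mori Dream Blow-ups of Surfaces]{Mori Dream Spaces when Blowing up Surfaces at Very General Points}
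\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every normal projective complex surface $X$ we attach an integer $\nu(X)$, defined by dual graphs of curves on its minimal resolution. We prove that the blow-up of $X$ at $r\geq 1$ very general points is a Mori Dream Space if $r\leq \nu(X)$, and is not one if $r\geq \nu(X)+12$. If twelve points can be blown up, then $X$ is ruled, and its Mori cone is generated by one section and the components of the fibers. For smooth surfaces nine points force this structure, which is optimal. For toric surfaces of any Picard number, the threshold is the anticanonical volume up to an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}

A normal, $\Q$-factorial projective surface $X$ is a Mori Dream Space (MDS) in the sense of Hu and Keel \cite{HK} if
\begin{enumerate}
\item $\Pic(X)_\Q=N^1(X)_\Q$, and
\item $\Nef(X)$ is spanned by finitely many semiample classes.
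\end{enumerate}
In this case the Cox ring is finitely generated, so finitely many irreducible curves span $\NEb(X)$. The property passes to normal $\Q$-factorial images \cite{Ok}, but it is easily destroyed by blowing up. Let $X_r$ be the blow-up of $X$ at $r$ very general points.

\medskip
{\bf Question:} For which $X$ and $r$ is $X_r$ a MDS?
\medskip

For the plane the answer is $r\leq 8$, by Nagata \cite{Na}. For weighted projective planes even $r=1$ is difficult. Cutkosky \cite{Cu} showed that a big anticanonical class suffices. Non-examples were found by Goto, Nishida and Watanabe \cite{GNW}, by Gonz\'alez and Karu \cite{GK}, and by He \cite{He}, whose paper is our starting point. He considered toric surfaces given by triangles of width less than one, and decided many cases by counting lattice points. Inagawa and Kurano \cite{IK} later gave a complete criterion for weighted projective planes in that range. For larger width the problem is open \cite{GGK}.

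For arbitrary surfaces there are results on both sides. Testa, V\'arilly-Alvarado and Velasco \cite{TVAV} proved that a smooth rational surface with big anticanonical class is a MDS. In the other direction, the recent proof of the Nagata--Biran conjecture \cite{OAI} implies that for smooth $X$ the surface $X_r$ is not a MDS when $r$ is large. The effective bound in \cite{NOB} is the self-intersection of an auxiliary ample nodal curve. It can be arbitrarily far from the true threshold.

In this paper we answer the Question for every normal projective surface, except for at most eleven consecutive values of $r$ (Theorem \ref{main}). Apart from these last few points, there is only one way for a blow-up to be a MDS: the surface is ruled with a very negative section, and certain graphs satisfy Artin's criterion for rational singularities. For smooth surfaces we find the optimal number of points that forces this structure (Theorem \ref{nine}). For non-rational surfaces, two points already destroy the property (Theorem \ref{two}). The anticanonical class governs the answer for toric surfaces (Corollary \ref{cy}), but not in general (Example \ref{notbig}).

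We do not settle the one-point problem for triangles of large width. It falls among the values of $r$ that Theorem \ref{main} leaves open.

Our proofs do not use \cite{OAI}. They build on several older ideas. Differentiating a curve with respect to a general point is due to Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu}, and de Fernex \cite{dF} applied it to rational curves. Proposition \ref{rat} is a residue form of Mumford's argument on $0$-cycles and $2$-forms \cite{Mu}. That small multi-point Seshadri constants produce fibrations was observed by Szemberg and Tutaj-Gasi\'nska \cite{ST}. The sufficient condition in Theorem \ref{main} is a direct application of Artin's theorem \cite{Ar}, and Mori cones of the same shape appear in work of Galindo and Monserrat \cite{GM}. The main content of this paper is the converse.

\section{Main Results}\label{results}

{\bf Notations and Settings.} The ground field is $\CC$, and curves are irreducible. Let $X$ be a normal projective surface, $\rho:S\to X$ its minimal resolution, and $\Exc$ the set of $\rho$-exceptional curves. When $X$ is $\Q$-factorial, we identify $N^1(X)$ with the orthogonal complement of $\Exc$ in $N^1(S)$.

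Fix a countable algebraically closed field $k_0\subset\CC$ over which $\rho$ is defined. Points $p_1,\dots,p_r$ are {\em very general} if $(p_1,\dots,p_r)$ lies on no proper subvariety of $X^r$ defined over $k_0$. Any two such tuples are conjugate under $\mathrm{Aut}(\CC/k_0)$, so the choice does not affect the Question. We write $X_r$ and $S_r$ for the blow-ups, and $E_1,\dots,E_r$ for the exceptional curves.

If $X_r$ is a MDS, then so is $X_k$ for every $k\leq r$. Moreover $\Pic(S)_\Q$ is then finite dimensional, so $H^1(S,\oO_S)=0$.

A finite set of curves on a smooth surface is {\em rational} if its intersection matrix is negative definite, and $p_a(\Gamma)\leq 0$ for every nonzero effective divisor $\Gamma$ supported on it. This is Artin's condition for contracting to rational singularities. It passes to subsets, and it can be tested on the weighted dual graph by Laufer's algorithm \cite{La}.

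A {\em ruling} of $S$ is a morphism $\pi:S\to\PP^1$ with general fiber $F\cong\PP^1$. A curve is {\em vertical} if it lies in a fiber, and {\em horizontal} otherwise.

\begin{defi}
A {\em frame} of $X$ is a ruling of $S$ together with a section $\sigma$, such that every curve in $\Exc$ is either $\sigma$ or vertical. A {\em skeleton} of the frame is a set $Z\supseteq\Exc$ that consists of $\sigma$ and of all components but one of each reducible fiber.
\end{defi}

A frame has finitely many skeletons. Let $G_i\subset S_k$ be the strict transform of the fiber through $p_i$, and put
\[Z(k)=Z\cup\{G_1,\dots,G_k\}.\]
The dual graph of $Z(k)$ is that of $Z$ with $k$ leaves of weight $-1$ attached to $\sigma$. Blowing these down raises $\sigma^2$ by $k$.

\begin{defi}
The {\em depth} $\nu(X)$ is the largest $k\geq1$ for which $X$ has a frame such that $Z(k)$ is rational for every skeleton $Z$. If there is no such $k$, then $\nu(X)=0$.
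\end{defi}

We check in Section \ref{frames} that a largest $k$ exists.

\begin{theorem}\label{main}
Let $X$ be a normal projective surface and $r\geq 1$.
\begin{enumerate}
\item If $r\leq\nu(X)$, then $X_r$ is a MDS.
\item If $r\geq 12$ and $X_r$ is a MDS, then $\nu(X)\geq r-10$. Moreover, $\NEb(X)$ is spanned by the images of the section and the vertical curves of a frame.
\end{enumerate}
In particular, $X_r$ is not a MDS for $r\geq\nu(X)+12$.
\end{theorem}

\begin{theorem}\label{nine}
Let $X$ be a smooth projective surface. If $r\geq 9$ and $X_r$ is a MDS, then $X$ has a frame such that $Z(r-9)$ is rational for every skeleton $Z$. In particular, $X_r$ is not a MDS for $r\geq\nu(X)+10$.
\end{theorem}

The plane has no frame, and its blow-up at eight general points is a MDS. So the number nine cannot be lowered.

\begin{theorem}\label{two}
If $X$ is a normal projective surface and $X_2$ is a MDS, then $X$ is a rational surface.
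\end{theorem}

For instance, the Mori dream surfaces of general type of Keum and Lee \cite{KL} are no longer MDS after two very general points are blown up.

\begin{corollary}\label{cy}
Let $X$ be a projective toric surface. More generally, let $X$ be a $\Q$-factorial rational surface with an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical and $K_X+\Delta\equiv0$. Put $v=\vol(-K_X)$.
\begin{enumerate}
\item If $r<v$, then $X_r$ is a MDS.
\item If $r\geq\max\{12,\,v+10\}$, then $X_r$ is not a MDS.
\end{enumerate}
\end{corollary}

Part (1) is the criterion of \cite{Cu,TVAV}. Part (2) says that for these surfaces the criterion is necessary, up to a bounded number of points.

We prove Theorem \ref{main} (1) in Section \ref{frames} and Theorem \ref{main} (2) in Section \ref{pfmain}. Theorems \ref{nine} and \ref{two} are proved in Section \ref{pfnine}, and Corollary \ref{cy} in Section \ref{examples}.

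\section{Frames and their Nef Cones}\label{frames}

We often use the following form of the Hodge index theorem.

\begin{lemma}\label{hodge}
Let $P$ be a class with $P^2>0$ on a smooth projective surface. Then the curves orthogonal to $P$ are linearly independent, and their intersection matrix is negative definite.
\end{lemma}
\begin{proof}
The form on $P^\perp$ is negative definite. A linear relation can be written as $A\equiv B$, where $A$ and $B$ are effective with no common component. Then $A^2=A\cdot B\geq0$, so $A\equiv B\equiv 0$. Hence $A=B=0$.
\end{proof}

Fix a frame of $X$. For each skeleton $Z$, the curves of $Z$ together with $F$ form a basis of $N^1(S)$. So there is a unique rational class $L_Z$ that is orthogonal to $Z$ and satisfies $L_Z\cdot F=1$.

\begin{lemma}\label{LZ}
\begin{enumerate}
\item If $L_Z^2\geq0$, then $L_Z$ is nef.
\item The convex hull of the classes $L_Z$ consists of the classes $L$ with $L\cdot F=1$ that are orthogonal to $\sigma$ and $\Exc$ and nonnegative on all vertical curves.
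\item $Z(k)$ is negative definite if and only if $L_Z^2>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $L_Z=\sigma+V+cF$, with $V$ supported on the vertical curves of $Z$. These curves form a negative definite set, and each such curve $\Theta$ satisfies $V\cdot\Theta=-\sigma\cdot\Theta\leq0$. Hence $V\geq0$. Intersecting with $L_Z$ gives $c=L_Z^2\geq0$. So $L_Z$ is effective and nonnegative on its own components.

(2) A class is determined by its degrees on $\sigma$ and on the vertical curves. The only constraint on these degrees is that in each fiber their sum, weighted by the multiplicities, equals $L\cdot F$. So the set in question is a product of simplices, one for each reducible fiber. Its vertices are the $L_Z$.

(3) The set $Z(k)$ is a basis of the hyperplane orthogonal to $L_Z-E_1-\dots-E_k$. This class has square $L_Z^2-k$.
\end{proof}

\begin{prop}\label{suff}
If $X$ has a frame all of whose skeletons are rational, then $X$ is a MDS, and $\NEb(X)$ is spanned by the images of $\sigma$ and the vertical curves.
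\end{prop}
\begin{proof}
By Artin \cite[\S2]{Ar}, a rational set of curves can be contracted to a projective surface with rational singularities, and such a surface is $\Q$-factorial. Since $\Exc$ lies in a skeleton, $X$ is $\Q$-factorial. Since $S$ is a rational surface, $\Pic(X)_\Q=N^1(X)_\Q$.

Contracting a skeleton $Z$ gives a surface of Picard number one, and $L_Z$ is the pullback of an ample $\Q$-divisor on it. So every $L_Z$ is semiample.

Let $L\in N^1(X)$ be nonnegative on $\sigma$ and on all vertical curves. By Lemma \ref{LZ} (2), $L-(L\cdot\sigma)F$ is a nonnegative combination of the $L_Z$. If $\sigma\in\Exc$, then $L\cdot\sigma=0$. Otherwise $F$ is a semiample class on $X$. In both cases $L$ is a nonnegative combination of a fixed finite set of semiample classes on $X$. Both claims follow.
\end{proof}

If $X$ has such a frame, then $\sigma$ either lies in $\Exc$ or maps to one of the finitely many negative curves of $X$. If $Z(k)$ is negative definite, then $(\sigma+G_1+\dots+G_k)^2=\sigma^2+k<0$. So $\nu(X)$ is finite.

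\begin{proof}[Proof of Theorem \ref{main} (1)]
Choose a frame with all $Z(r)$ rational. The points $p_i$ lie on distinct smooth fibers and not on $\sigma$, so we obtain a frame of $X_r$. Its skeletons are
\[Z\cup\{G_i\mid i\in I\}\cup\{E_i\mid i\notin I\},\qquad I\subseteq\{1,\dots,r\}.\]
Each is the disjoint union of a subset of $Z(r)$ and some $(-1)$-curves, so it is rational. Now apply Proposition \ref{suff}.
\end{proof}

\section{Moving a Very General Point}\label{moving}

In this section $T$ is a smooth projective surface with $H^1(T,\oO_T)=0$, defined over a countable algebraically closed field $k_1\subset\CC$. All line bundles on $T$ are then defined over $k_1$, and hence so are all negative curves and all rulings. Let $p\in T$ be a point on no curve defined over $k_1$, and let $\mm$ be its maximal ideal. We will take $T$ to be $S$ blown up at some of the $p_i$, and $p$ to be another of them.

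Choose a transcendence basis $z_1,z_2$ of $k_1(T)$, and write $\partial_i=\partial/\partial z_i$. The map $(z_1,z_2)$ is \'etale at $p$. Near $p$ we trivialize line bundles by rational sections defined over $k_1$.

\begin{lemma}\label{derive}
Let $f$ be a global section of a line bundle, vanishing to order at least $m$ at $p$. Then there are global sections $f_1,f_2$ of the same bundle with $f_i\equiv\partial_if \pmod{\mm^m}$.
\end{lemma}
\begin{proof}
Write $f=\sum c_\alpha s_\alpha$, with $c_\alpha\in\CC$ and sections $s_\alpha$ defined over $k_1$. Evaluation at $p$ embeds $k_1(T)$ in $\CC$. So there is a derivation $\delta_i$ of $\CC$ with $\delta_i(u(p))=(\partial_iu)(p)$ for all $u\in k_1(T)$.

For $|\beta|<m$ we have $\sum c_\alpha(\partial^\beta s_\alpha)(p)=0$. Applying $\delta_i$ gives
\[\sum\delta_i(c_\alpha)(\partial^\beta s_\alpha)(p)+(\partial^\beta\partial_if)(p)=0.\]
So we can take $f_i=-\sum\delta_i(c_\alpha)s_\alpha$.
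\end{proof}

\begin{corollary}[\cite{EL,Xu}]\label{xu}
If a curve $C\subset T$ has multiplicity $m\geq1$ at $p$, then its strict transform on $\bl_pT$ has self-intersection at least $-m$.
\end{corollary}
\begin{proof}
Let $f$ define $C$. One of $f_1,f_2$ has order exactly $m-1$ at $p$. Its divisor is linearly equivalent to $C$ and different from $C$, so it does not contain $C$. Hence $C^2\geq m(m-1)$.
\end{proof}

The next statement controls all negative curves on a surface, at the cost of one further point.

\begin{prop}\label{rat}
Suppose that $X_{k+1}$ is a MDS. Then every negative definite set $W$ of curves on $S_k$ with $\Exc\subseteq W$ is rational. In particular, the strict transform on $S_k$ of a negative curve of $X_k$ is a smooth rational curve.
\end{prop}
\begin{proof}
Put $T=S_k$, $p=p_{k+1}$ and $E=E_{k+1}$. No curve of $W$ passes through $p$.

{\em Step 1: two divisors that meet only at $p$.} Let $A$ be ample on $X_k$. There is an effective $\Q$-divisor $N$ supported on $W$ such that $L=A+N$ is orthogonal to $W$. Then $L\in N^1(X_k)$, and $L-sE=(A-sE)+N$ is nef for small $s>0$. Let $\varepsilon>0$ be the largest $s$ for which $L-sE$ is nef.

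Finitely many curves span $\NEb(X_{k+1})$. So $\varepsilon$ is rational, and there is a curve $C'$ with
\[(L-\varepsilon E)\cdot C'=0,\qquad E\cdot C'>0.\]
The class $L-\varepsilon E$ is semiample. Let $B'$ be a general member of a base point free multiple, viewed on $S_{k+1}$. Then $B'$ is disjoint from $W$ and from the strict transform of $C'$, and it does not contain $E$.

Let $B$ and $C$ be the corresponding divisors on $T$. They have positive multiplicities $n$ and $m$ at $p$. Moreover $B\cap C=\{p\}$, their tangent cones at $p$ share no line, and $B$ is disjoint from $W$.

{\em Step 2: a residue.} Let $f$ and $g$ be sections defining $C$ and $B$, and take $f_i$ and $g_i$ from Lemma \ref{derive}. Put
\[h=f_1g_2-f_2g_1\in H^0(T,\oO_T(C+B)),\qquad J=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g.\]
Then $J\in\mm^{m+n-2}$ and $h\equiv J\pmod{\mm^{m+n-1}}$. The leading forms of $f$ and $g$ are coprime, so $\mm^{m+n-1}\subseteq(f,g)$ in $\oO_{T,p}$.

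Let $\Gamma>0$ be supported on $W$, and let $\eta\in H^0(T,K_T+\Gamma)$. Near $p$ write $\eta=\varphi\,dz_1\wedge dz_2$. The poles of the $2$-form $h\eta/(fg)$ are bounded by the sum of the divisors $C+\Gamma$ and $B$, which meet only at $p$. By the global residue theorem \cite[Ch.~5, \S1]{GH}, the residue at $p$ vanishes. This residue depends only on the numerator modulo $(f,g)$, and $\varphi h\equiv\varphi(p)J$ modulo $(f,g)$. The residue with numerator $J$ is the intersection multiplicity. Therefore
\[0=\Res_p\frac{\varphi h\,dz_1\wedge dz_2}{fg}=\varphi(p)\cdot mn.\]

{\em Step 3: conclusion.} Every section of $K_T+\Gamma$ vanishes at $p$. This bundle is defined over $k_1$, so it has no nonzero sections. Also $h^2(K_T+\Gamma)=h^0(-\Gamma)=0$, and $\chi(\oO_T)\geq1$. By Riemann--Roch,
\[0\geq\chi(K_T+\Gamma)=\chi(\oO_T)+p_a(\Gamma)-1\geq p_a(\Gamma).\qedhere\]
\end{proof}

\section{Construction of the Ruling}\label{ruling}

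We now turn a negative curve on $X_{11}$ into a ruling of $S$. The bounds are independent of the singularities and the Picard number of $X$.

\begin{lemma}\label{notpsef}
Suppose that $X_{12}$ is a MDS, and let $L\in\Nef(X)$ be a real class with $L^2=1$. Then $K_S+3L$ is not pseudoeffective.
\end{lemma}
\begin{proof}
Since $11\cdot(10/33)^2>1$, there are infinitely many choices of real numbers $d_1,\dots,d_{11}$ with $0<d_i<10/33$ and $\sum d_i^2=1$. For each of them, $D=L-\sum d_iE_i$ has square zero. A nef class of square zero spans an extremal ray of $\Nef(X_{11})$, and there are finitely many such rays. So we can choose the $d_i$ such that $D$ is not nef.

Take a curve on $X_{11}$ on which $D$ is negative. It is not one of the $E_i$. Since $D$ lies in the closure of the positive cone, the curve has negative self-intersection. By Proposition \ref{rat}, its strict transform $\Gamma\subset S_{11}$ is smooth and rational.

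Let $C\subset S$ be the image of $\Gamma$, with multiplicity $m_i$ at $p_i$. Put
\[t=L\cdot C,\qquad M=\sum m_i,\qquad Q=\sum m_i^2.\]
Then $0\leq t<\frac{10}{33}M$. Let $j$ be the number of nonzero $m_i$, and let $\mu$ be the smallest of these. By Corollary \ref{xu}, $\Gamma^2\geq-\mu$. The Hodge index theorem and adjunction give
\begin{equation}\label{ineq}
t^2\geq C^2\geq Q-\mu\geq0,\qquad -K_S\cdot C=M+\Gamma^2+2\geq M-\mu+2.
\end{equation}

We claim that $-K_S\cdot C\geq\frac{10}{11}M$. If $j=11$, this holds because $\mu\leq M/11$. Suppose $j\leq10$. Then $Q-\mu\leq t^2<\frac{100}{1089}\,jQ$ by Cauchy--Schwarz, so
\[\mu>\Bigl(1-\frac{100j}{1089}\Bigr)Q\geq j\Bigl(1-\frac{100j}{1089}\Bigr)\mu^2\geq\frac{890}{1089}\,\mu^2.\]
Hence $\mu=1$, and the claim follows from \eqref{ineq}.

Thus $(K_S+3L)\cdot C<0$. By \eqref{ineq} the curve $C$ is nef, so $K_S+3L$ is not pseudoeffective.
\end{proof}

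\begin{prop}\label{thin}
Suppose that $X_{12}$ is a MDS. Then $S$ has a ruling whose fiber $F$ satisfies
\[L^2\geq\tfrac94(L\cdot F)^2\qquad\text{for all }L\in\Nef(X).\]
\end{prop}
\begin{proof}
First fix $L\in\Nef(X)$ with $L^2=1$, and put $H=3L$. By Lemma \ref{notpsef} and the cone theorem, $K_S+H$ is negative on some $K_S$-negative extremal ray.

If this ray is spanned by a $(-1)$-curve, contract it. The image $H'$ of $H$ is nef with $H'^2\geq9$. The class $K_S+H$ is the pullback of $K+H'$ plus an effective divisor, so $K+H'$ is not pseudoeffective, and we can repeat. The process ends with a Mori fiber space on whose fibers $K+H'$ is negative. It cannot be $\PP^2$, because $H'^2\geq9$. So it is a $\PP^1$-bundle, and its base is $\PP^1$ since $H^1(S,\oO_S)=0$. This gives a ruling of $S$ with $H\cdot F<2$.

So for every nef and big $L$ on $X$ there is a ruling with
\begin{equation}\label{strict}
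L^2>\tfrac94(L\cdot F)^2.
\end{equation}
It is unique. Indeed, the fibers of two different rulings have $F\cdot F'\geq1$. The Hodge index theorem, applied to $L$ and $(L\cdot F')F+(L\cdot F)F'$, then gives $L^2\leq2(L\cdot F)(L\cdot F')$. So \eqref{strict} cannot hold for both.

For a fixed ruling, \eqref{strict} is an open condition on $L$. The set of nef and big classes is connected, so a single ruling serves for all of them. The statement for all nef classes follows by continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

We first treat $r=12$.

\begin{prop}\label{twelve}
Suppose that $X_{12}$ is a MDS. Then $X$ has a frame such that $Z(2)$ is rational for every skeleton $Z$.
\end{prop}
\begin{proof}
Take the ruling of Proposition \ref{thin}, and put
\[\Pi=\{L\in\Nef(X)\mid L\cdot F=1\}.\]
This is a nonempty polyhedron containing no line, and $L^2\geq9/4$ on $\Pi$.

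{\em Step 1: each vertex is orthogonal to exactly one horizontal curve, which is a section.} Let $L$ be a vertex of $\Pi$, and let $W_L$ be the set of curves on $S$ orthogonal to $L$. It contains $\Exc$, and it spans $L^\perp\subset N^1(S)$. Since $F$ is not proportional to $L$, some curve of $W_L$ is horizontal.

On $S_2$, the set $W_L\cup\{G_1,G_2\}$ is orthogonal to $L-E_1-E_2$, whose square is at least $1/4$. By Lemma \ref{hodge} and Proposition \ref{rat}, this set is rational. If some $\Sigma\in W_L$ had $\Sigma\cdot F\geq2$, then $p_a(\Sigma+G_1)\geq1$. If $W_L$ contained two horizontal curves $\Sigma$ and $\Sigma'$, then $p_a(\Sigma+\Sigma'+G_1+G_2)\geq1$. So $W_L$ contains exactly one horizontal curve $\sigma_L$, and it is a section.

{\em Step 2: the section does not depend on the vertex.} The graph of vertices and bounded edges of $\Pi$ is connected. So it is enough to compare the two ends $L,L'$ of an edge. The set $W_L\cap W_{L'}$ spans the orthogonal complement of the plane spanned by $L$ and $L'$.

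Suppose $\sigma_L\neq\sigma_{L'}$. Then all curves in $W_L\cap W_{L'}$ are vertical, so $F=aL+bL'$ for some $a,b$. Intersecting with $F$ gives $a+b=0$. After exchanging $L$ and $L'$ if necessary, $L'=L+cF$ with $c>0$. Then $L+2cF$ also lies in $\Pi$, so $L'$ is not a vertex. This is a contradiction.

Call the common section $\sigma$. Since $\Exc\subseteq W_L$, we have a frame of $X$.

{\em Step 3: the Mori cone.} Let a curve $C$ span an extremal ray of $\NEb(X)$, and consider the dual facet of $\Nef(X)$. If this facet is orthogonal to $F$, the ray is spanned by the image of $F$. Otherwise the facet contains a vertex $L$ of $\Pi$, and the strict transform of $C$ lies in $W_L$. So $\NEb(X)$ is spanned by the images of $\sigma$ and the vertical curves.

Now let $Z$ be any skeleton. By Step 3 and Lemma \ref{LZ} (2), $L_Z$ lies in $\Pi$, so $L_Z^2\geq9/4$. Hence $Z(2)$ is negative definite by Lemma \ref{LZ} (3), and rational by Proposition \ref{rat}.
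\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $j=r-12$, and apply Proposition \ref{twelve} to the surface $X_j$. We obtain a frame of $X_j$ whose section satisfies $\sigma^2\leq-3$. By Proposition \ref{suff}, every negative curve of $X_j$ is the image of $\sigma$ or of a vertical curve. So $E_1,\dots,E_j$ are vertical, and the ruling descends to $S$.

If $\sigma$ met some $E_i$, we would have $\sigma\cdot E_i=1$, and Corollary \ref{xu} would give $\sigma^2\geq-1$. So $\sigma$ is disjoint from all $E_i$, and the frame comes from a frame of $X$. The points $p_i$ lie on distinct smooth fibers, because the ruling of $S$ is defined over $k_0$.

Let $Z$ be a skeleton of this frame of $X$. Then $Z(j)$ is a skeleton of the frame of $X_j$, so $Z(j+2)$ is rational. Hence $\nu(X)\geq j+2=r-10$. The statement on $\NEb(X)$ follows from Proposition \ref{suff}.
\end{proof}

\section{Proof of Theorems \ref{nine} and \ref{two}}\label{pfnine}

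\begin{proof}[Proof of Theorem \ref{two}]
Since $H^1(S,\oO_S)=0$, it is enough to show that $S$ is birationally ruled. Let $A$ be ample on $X$, and let $\varepsilon$ be maximal such that $A-\varepsilon E_1$ is nef on $X_1$.

{\bf Case I: $(A-\varepsilon E_1)^2>0$.} Then some negative curve of $X_1$ other than $E_1$ meets $E_1$. By Proposition \ref{rat}, its strict transform on $S_1$ is smooth and rational. As in \eqref{ineq}, its image $C\subset S$ has $C^2\geq0$ and $K_S\cdot C\leq-2$. So $K_S$ is not pseudoeffective, and $S$ is birationally ruled.

{\bf Case II: $(A-\varepsilon E_1)^2=0$.} This semiample class defines a fibration of $X_1$ over a curve. The fiber $\Phi$ through $p_2$ is a smooth curve in the smooth locus of $X_1$. Both $X_1$ and $\Phi$ are defined over an algebraically closed field $k_2$ over which $p_2$ is not defined.

The strict transform $\Phi'\subset X_2$ has square $-1$. For $A'$ ample on $X_2$, the class $N=A'+(A'\cdot\Phi')\Phi'$ is nef and orthogonal to $\Phi'$. It is semiample, so $N|_{\Phi'}$ is torsion. Write $N=N_1-dE_2$, where $N_1$ comes from $X_1$ and $d=N\cdot E_2>0$. Then $N_1|_\Phi-d\,p_2$ is torsion in $\Pic(\Phi)$. If $\Phi$ had positive genus, this would force $p_2$ to be defined over $k_2$. So $\Phi\cong\PP^1$, and $S$ is birationally ruled.
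\end{proof}

\begin{proof}[Proof of Theorem \ref{nine}]
By Theorem \ref{two}, $X$ is rational, and by \cite{Na} it is not $\PP^2$. So $X$ has a ruling. Put $k=r-8\geq1$.

{\em Step 1: every Hirzebruch surface $\FF_e$ obtained by blowing down $X_k$ has $e\geq3$.} The surface $X_r$ maps onto the blow-up of $\FF_e$ at eight very general points. For $e\leq2$, these points lie on a smooth anticanonical curve of genus one. Its strict transform has a normal bundle of degree zero which is not torsion. So that blow-up has a nef class which is not semiample, and it is not a MDS.

{\em Step 2: every negative curve $\Gamma\subset X_k$ that meets some $E_i$ is vertical.} Suppose that $f=\Gamma\cdot F\geq1$, and put $n=-\Gamma^2$. By Proposition \ref{rat}, $\Gamma$ is smooth and rational. By Corollary \ref{xu}, $n\leq\Gamma\cdot E_i\leq f$.

A reducible fiber contains either two $(-1)$-curves, or one of multiplicity at least two. So we can blow down vertical $(-1)$-curves until we reach some $\FF_e$, in such a way that the $l$-th of them has intersection $u_l\leq f/2$ with the image of $\Gamma$.

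Let $\sigma_e$ be the negative section of $\FF_e$, and write the class of the image of $\Gamma$ as $f(\sigma_e+\frac e2F)+bF$. This image is not $\sigma_e$, since otherwise $1=f\geq n\geq e\geq3$. Intersecting with $\sigma_e$ gives $e\leq2b/f$. Computing $\Gamma^2$ and $K\cdot\Gamma$ gives
\[\sum u_l^2=2fb+n,\qquad \sum u_l=2b+2f+n-2.\]
From $\sum u_l^2\leq\frac f2\sum u_l$ we get $b<f+n/2\leq 3f/2$. So $e<3$, contradicting Step 1.

The cone $\NEb(X_k)$ is polyhedral of dimension at least three, so it is spanned by negative curves. By Step 2, for every $L\in\Nef(X)$ with $L\cdot F=1$, the class $L-E_1-\dots-E_k$ is nef. Hence
\begin{equation}\label{gek}
L^2\geq k\qquad\text{for all }L\in\Nef(X)\text{ with }L\cdot F=1.
\end{equation}

{\em Step 3: the skeletons.} By Step 1, the ruling of $X$ has a section $\sigma$ with $\sigma^2<0$. Every reducible fiber contains a $(-1)$-curve disjoint from $\sigma$. So $X$ is obtained from a Hirzebruch surface with negative section $\sigma$ by successive blow-ups away from $\sigma$.

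We show by induction that on each surface in this sequence all classes $L_Z$ are nef. This is clear on the Hirzebruch surface. Consider one blow-up $\tau$, with exceptional curve $\Theta$. By Lemma \ref{LZ} (2) and the induction hypothesis, $\tau_*L_Z$ is nef, so its square is at least $k$ by \eqref{gek}. Since $0\leq L_Z\cdot\Theta\leq1$, we get
\[L_Z^2=(\tau_*L_Z)^2-(L_Z\cdot\Theta)^2\geq k-1\geq0.\]
So $L_Z$ is nef by Lemma \ref{LZ} (1).

By \eqref{gek}, every skeleton on $X$ now has $L_Z^2\geq k$. So $Z(k-1)=Z(r-9)$ is negative definite, and it is rational by Proposition \ref{rat}.
\end{proof}

\section{The Anticanonical Volume and Examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{cy}]
(1) Since $\rho$ is minimal, $-K_S+\rho^*K_X$ is effective, so $\vol(-K_S)\geq v$. Counting conditions shows that $-K_{S_r}$ is big for $r<v$. Then $S_r$ is a MDS by \cite{TVAV}, and $X_r$ is a MDS by \cite{Ok}.

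(2) By Theorem \ref{main} (2), it is enough to show that $v>\nu$ whenever $\nu=\nu(X)\geq1$. Take a frame with all $Z(\nu)$ rational. By Lemma \ref{LZ} (3) and the Hodge index theorem, $L_Z\cdot L_{Z'}>\nu$ for all skeletons $Z$ and $Z'$. Every nef class on $X$ is a nonnegative combination of $F$ and the $L_Z$. Hence $L^2>\nu$ for all $L\in\Nef(X)$ with $L\cdot F\geq1$.

Write $K_S+\Delta_S=\rho^*(K_X+\Delta)$. The coefficients of $\Delta_S$ lie in $[0,1]$, and $\Delta_S\cdot F=2$. Let $N$ be the part of $\Delta_S$ supported on horizontal curves other than $\sigma$. Then $N\cdot F\geq1$.

By the description of $\NEb(X)$ in Proposition \ref{suff}, $\rho_*N$ is nef. No component of $N$ lies in $\Exc$, so $\rho^*\rho_*N\geq N$, and therefore $\rho^*\rho_*N\cdot F\geq1$. Since $-K_X\equiv\Delta\geq\rho_*N$, we conclude that $v\geq(\rho_*N)^2>\nu$.
\end{proof}

\begin{example}
Let $X$ be the toric surface of a triangle, as in \cite{He}. Suppose a frame has $\sigma^2<0$. Then $\sigma$ and the ruling are torus invariant, and the other invariant section corresponds to a side of the triangle. Let $\ell$ be the lattice length of this side, and $h$ the lattice height of the triangle over it.

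The only skeleton is $Z=\Exc$, and $L_Z^2=\ell/h$. The set $Z(k)$ blows down to a union of chains, so it is rational exactly when $k<\ell/h$. Conversely, a side with $\ell>h$ gives a frame: after adding the opposite ray to the fan and resolving minimally, the new curve has square at most $-\ell/h<-1$, so it appears on $S$. Therefore
\[\nu(X)=\max_{\text{sides}}\ \lceil\ell/h\rceil-1.\]
\end{example}

The last example shows that outside the setting of Corollary \ref{cy}, the depth cannot be replaced by the anticanonical volume.

\begin{example}\label{notbig}
Fix $k\geq1$, and put $N=3k+10$ and $e=N+k+1$. In each of $N$ fibers of $\FF_e$ we blow up three times: first a point not on the negative section $\sigma$, then the node of the fiber, then the intersection of the two exceptional curves. Let $X$ be the resulting smooth surface. Starting from $\sigma$, each reducible fiber is a chain with the following data.
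\[
\begin{array}{l|cccc}
\text{self-intersection}&-2&-2&-1&-3\\\hline
\text{multiplicity in the fiber}&1&2&3&1\\\hline
\text{coefficient in }K_{X/\FF_e}&0&2&4&1
\end{array}
\]
For any skeleton $Z$, blow down the vertical $(-1)$-curves of $Z(k)$ as long as possible. Each reducible fiber then either raises $\sigma^2$ by one, or leaves at most one chain of $(-2)$-curves attached to $\sigma$. Since $e-k=N+1$, the connected component containing $\sigma$ is a star in which $-\sigma^2$ exceeds the number of arms. Such a star is rational. The other connected components are negative definite chains, so they are rational too. Hence $\nu(X)\geq k$, and $X_k$ is a MDS.

Now let $Z$ be the skeleton that omits all the $(-1)$-curves. The class $L_Z$ is nef, and
\[K_X\cdot L_Z=-(e+2)+\frac{4N}{3}=\frac13>0.\]
So $-K_X$ is not even pseudoeffective.
\end{example}

\end{document}
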